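# Tight Subspaces of C\*-Algebras and the Pełczyński Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saccone proved that a tight subspace of $C(K)$ has the Pełczyński property. We prove this for tight subspaces of an arbitrary C\*-algebra, in an exact quantitative form: De Blasi's measure of weak noncompactness in the dual is computed by weakly unconditionally Cauchy series. The theorem follows from an inequality valid for every subspace. If $X$ is tight on one side only, then $X^*$ still has property (V\*), again with an exact formula, and so is weakly sequentially complete. However, $X$ may then fail the Pełczyński property. We give applications to analytic and smooth elements of C\*-dynamical systems.

## 1. Introduction and Background

In [15] Pełczyński studied Banach spaces $X$ for which weak compactness in $X^*$ can be tested on series. A series $\sum y_n$ in $X$ is *weakly unconditionally Cauchy* (w.u.C.) if $\sum|\varphi(y_n)|<\infty$ for all $\varphi\in X^*$. An operator is *unconditionally converging* if it sends such series to unconditionally convergent ones. The space $X$ has the *Pełczyński property*, also called property (V), if all unconditionally converging operators on $X$ are weakly compact.

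Call a series *normalized* if $\|\sum_{n\le N}\lambda_ny_n\|\le1$ for all $N$ and all $|\lambda_n|\le1$. The w.u.C. series are the multiples of the normalized ones. For a bounded set $E\subset X^*$ put

$$
\begin{aligned}
\eta(E)&=\sup\Big\{\limsup_n\sup_{\varphi\in E}|\varphi(y_n)| : \textstyle\sum y_n\text{ normalized in }X\Big\},\\
\tilde\eta(E)&=\sup\Big\{\limsup_n\sup_{\varphi\in E}|z_n(\varphi)| : \textstyle\sum z_n\text{ normalized in }X^{**}\Big\},\\
\operatorname{wk}(E)&=\sup\big\{\operatorname{dist}(\Phi,X^*):\Phi\in\overline E^{\,w^*}\subset X^{***}\big\},\\
\omega(E)&=\inf\big\{r>0:E\subset W+rB_{X^*}\text{ for some weakly compact }W\big\}.
\end{aligned}
$$

The last quantity is De Blasi's measure [8]. Each of $\operatorname{wk}$ and $\omega$ vanishes exactly on the relatively weakly compact sets, but the two are not equivalent in general [3]. By [15], $X$ has the Pełczyński property if and only if $\eta(E)=0$ forces $E$ to be relatively weakly compact. The same implication for $\tilde\eta$ defines *property (V\*)* of $X^*$, which implies weak sequential completeness [15]. The following comparison is routine.

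**Proposition 1.1.** *For every Banach space $X$ and every bounded $E\subset X^*$,*
$$\eta(E)\le\tilde\eta(E)\le\operatorname{wk}(E)\le\omega(E).\tag{1.1}$$

*Proof.* Only the middle inequality needs an argument. Let $0<\delta<\tilde\eta(E)$ and $\varepsilon>0$. There are a normalized series $\sum z_n$ in $X^{**}$ and $\varphi_n\in E$ with $z_n(\varphi_n)>\delta$. By Rosenthal's lemma [9, Chapter VII] we may pass to a subsequence so that $\sum_{j\ne n}|z_j(\varphi_n)|<\varepsilon$ for all $n$. The weak-star sums $Z_k=\sum_{j\ge k}z_j$ lie in $B_{X^{**}}$ and tend weak-star to zero. Any weak-star cluster point $\Phi\in X^{***}$ of $(\varphi_n)$ satisfies $\operatorname{Re}\Phi(Z_k)\ge\delta-\varepsilon$ for all $k$. Hence $\operatorname{dist}(\Phi,X^*)\ge\delta-\varepsilon$. ∎

The Pełczyński property was established for $C(K)$ in [15], and for the ball and polydisk algebras and spaces of smooth functions by Bourgain [4]. Following Cole and Gamelin [7], a subspace $X\subset C(K)$ is called tight if $f\mapsto gf+X$ is weakly compact for every $g\in C(K)$. The main theorem of Saccone [18] says that such a subspace has the Pełczyński property, and therefore a weakly sequentially complete dual.

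In a different direction, Pfitzner [16] proved that C\*-algebras have the Pełczyński property; see also [10]. Krulišová quantified this, first in the commutative case [13] and then in general [14]. Her result, combined with that of Hamhalter, Kalenda, Peralta and Pfitzner [11], gives $\omega\le\pi\eta$ in the dual of a C\*-algebra. These results concern the whole algebra. For a non-selfadjoint result obtained by other methods, see Ueda [19].

Let $X$ be a closed subspace of a C\*-algebra $A$. For $a\in A$ define operators from $X$ to $A/X$ by
$$L_ax=ax+X,\qquad R_ax=xa+X,\qquad Q_ax=axa+X.$$
We say $X$ is *left tight* if every $L_a$ is weakly compact, *right tight* if every $R_a$ is, and *tight* if both hold. Adjoining a unit does not affect these notions, so $A$ is always taken to be unital.

Identify $X^{**}$ with the weak-star closure of $X$ in $A^{**}$. As in [7], $L_a$ is weakly compact if and only if $aX^{**}\subset X^{**}+A$, and similarly for $R_a$ and $Q_a$. It follows that the $a$ with $L_a$ weakly compact form a closed subalgebra. It also follows that every $Q_a$ is weakly compact when $X$ is tight.

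Our first main result, Theorem 2.1, states that all four quantities in (1.1) coincide for a tight subspace of any C\*-algebra. It contains the theorem of Saccone and Pfitzner's theorem on property (V). For tight subspaces of $C(K)$ it replaces the implication in [18] by an identity. We deduce it from Theorem 2.2, which makes no assumption on the subspace.

Some natural noncommutative analogues of the disk algebra come with Hankel operators that are small on the left. One would therefore like to assume left tightness alone, and we determine exactly what this gives. The middle inequality of (1.1) is still an equality (Theorem 3.1), so Saccone's conclusion about $X^*$ survives. Neither outer inequality can be reversed with any constant, and the Pełczyński property itself can fail (Theorem 4.1). We also show that, even in $C(K)$, it is not enough for the Hankel operators to have small essential norm (Theorem 4.2). Section 5 extends Bourgain's theorems on polydisk algebras and smooth functions to C\*-dynamical systems.

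The use of a weak-star limit of control measures in a gliding hump comes from [4] and [18]. The control of weakly compact sets by positive functionals goes back to Akemann [1] and Jarchow [12]. We replace the products $\prod(1-|f_j|)$ of the commutative proof by a decreasing sequence of resolvents. In the one-sided case we also average these resolvents, a device reminiscent of quasicentral approximate units [2].

## 2. The Pełczyński Property

This section is devoted to the following theorem.

**Theorem 2.1.** *Let $X$ be a tight subspace of a C\*-algebra $A$. More generally, suppose only that $Q_c$ is weakly compact for every positive $c\in A$. Then*
$$\omega(E)=\operatorname{wk}(E)=\tilde\eta(E)=\eta(E)$$
*for every bounded $E\subset X^*$. In particular, $X$ has the Pełczyński property.*

For the applications it is useful to restrict the symbols $c$. We say that a unital C\*-subalgebra $B\subset A$ *dominates* $A$ if there is a positive linear map $\Theta:A\to B$ with $\Theta(a)\ge a$ for all $a\ge0$. The main case is $B=A$, with $\Theta$ the identity.

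**Theorem 2.2.** *Let $X$ be any closed subspace of $A$, and let $B$ dominate $A$. Let $E\subset X^*$ be bounded and let $\delta>\eta(E)$. Then there are a positive functional $\rho$ on $A$, a finite set $F$ of positive contractions in $B$, and $M\ge0$ such that*
$$|\varphi(x)|\le\delta\|x\|+\rho(x^*x+xx^*)^{1/2}+M\sum_{c\in F}\|Q_cx\|\qquad(x\in X,\ \varphi\in E).\tag{2.1}$$

We let $A^{**}$ act on the Hilbert space $\mathcal H$ of the universal representation. By the Hahn–Banach theorem and polar decomposition, each $\varphi\in B_{X^*}$ is *represented* by a pair $\xi,\zeta\in B_{\mathcal H}$, in the sense that $z(\varphi)=\langle z\xi,\zeta\rangle$ for all $z\in X^{**}$. Two elementary lemmas will be used here and in Section 3.

**Lemma 2.3.** *Let $\Delta_1,\dots,\Delta_n\in A$ be positive with $\sum\Delta_i\le1$, and let $z_i\in A^{**}$. Then*
$$\text{(a)}\quad\Big\|\sum\Delta_iz_i\Big\|\le\Big\|\sum z_i^*\Delta_iz_i\Big\|^{1/2},\qquad\text{(b)}\quad\Big\|\sum\Delta_iz_i\Delta_i\Big\|\le\max_i\|z_i\|.$$

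*Proof.* The sum in (a) is the contractive row $(\Delta_i^{1/2})$ times the column $(\Delta_i^{1/2}z_i)$. The sum in (b) is the product of the row $(\Delta_i)$, the diagonal matrix $(z_i)$ and the column $(\Delta_i)$, and $\sum\Delta_i^2\le1$. ∎

**Lemma 2.4.** *Let $x_i,h_i\in A$ satisfy $h_i\ge x_ix_i^*$, and let $\varepsilon_i>0$. Put $H_0=0$ and*
$$H_n=\sum_{i=1}^n\varepsilon_i^{-2}h_i,\qquad c_n=(1+H_n)^{-1},\qquad\Delta_n=c_{n-1}-c_n.$$
*Then $\Delta_n\ge0$, $\sum_{i\le n}\Delta_i\le1$, and $0\le1-c_n\le H_n$. For $i\le n$ we have $\|c_n^{1/2}x_i\|\le\varepsilon_i$. If also $h_i\ge x_i^*x_i$, then $\|x_ic_n^{1/2}\|\le\varepsilon_i$.*

*Proof.* Inversion reverses order, so $(c_n)$ decreases from $c_0=1$. Also $1-c_n=H_n(1+H_n)^{-1}\le H_n$. Finally,
$$c_n^{1/2}h_ic_n^{1/2}\le\varepsilon_i^2\,c_n^{1/2}H_nc_n^{1/2}\le\varepsilon_i^2,$$
which gives both norm estimates. ∎

*Proof of Theorem 2.2.* By scaling we may assume $E\subset B_{X^*}$. Let $\mathcal P$ be the family of all seminorms
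$$p(x)=\rho(x^*x+xx^*)^{1/2}+M\sum_{c\in F}\|Q_cx\|,$$
with $\rho,F,M$ as in the statement. This family is directed by the pointwise order and closed under positive multiples.

Suppose the theorem fails. For each $p\in\mathcal P$ there are then a unit vector $x_p\in X$ and $\varphi_p\in E$ with
$$|\varphi_p(x_p)|>\delta+p(x_p).$$
In particular $p(x_p)\le1$. If $p\ge Nq$, then $q(x_p)\le1/N$. Thus $q(x_p)\to0$ for every $q\in\mathcal P$.

Let $\xi_p,\zeta_p$ represent $\varphi_p$, and put $\rho_p(a)=\langle a\xi_p,\xi_p\rangle+\langle a\zeta_p,\zeta_p\rangle$. Pass to a subnet along which $\rho_p$ converges weak-star in $A^*$ to a positive functional $\nu$. Write $h(x)=\Theta(x^*x+xx^*)$. Since $\nu\circ\Theta$ is a positive functional, $\nu(h(x_p))\to0$.

Fix $\varepsilon>0$ and let $\varepsilon_n=2^{-n}\varepsilon$. We choose terms $(x_n,\varphi_n,\xi_n,\zeta_n,\rho_n)$ of the subnet inductively. Use the notation of Lemma 2.4 with $h_i=h(x_i)$, so that $c_n\in B$. Suppose the first $n-1$ terms have been chosen and $\nu(H_{n-1})<\varepsilon^2$. Any term sufficiently far out in the subnet satisfies
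$$\nu(H_n)<\varepsilon^2,\qquad\rho_n(H_{n-1})<\varepsilon^2,\qquad\|Q_{c_{n-1}}x_n\|<\varepsilon_n.\tag{2.2}$$
Take such a term, and choose $y_n\in X$ with $\|y_n-c_{n-1}x_nc_{n-1}\|<\varepsilon_n$.

We have
$$c_{n-1}x_nc_{n-1}-\Delta_nx_n\Delta_n=c_nx_nc_{n-1}+\Delta_nx_nc_n.$$
By Lemma 2.4 this has norm at most $2\varepsilon_n$. Hence $\|y_n-\Delta_nx_n\Delta_n\|\le3\varepsilon_n$, and Lemma 2.3(b) shows that $\sum y_n/(1+3\varepsilon)$ is normalized.

Since $(1-c_{n-1})^2\le H_{n-1}$, the second condition in (2.2) shows that $(1-c_{n-1})\xi_n$ and $(1-c_{n-1})\zeta_n$ have norm less than $\varepsilon$. Therefore
$$|\varphi_n(y_n)|\ge|\langle x_nc_{n-1}\xi_n,c_{n-1}\zeta_n\rangle|-\varepsilon_n\ge\delta-3\varepsilon.$$
Thus $\eta(E)\ge(\delta-3\varepsilon)/(1+3\varepsilon)$. Letting $\varepsilon\to0$ contradicts $\delta>\eta(E)$. ∎

*Proof of Theorem 2.1.* Let $\delta>\eta(E)$ and apply Theorem 2.2 with $B=A$. The seminorm $\rho(x^*x+xx^*)^{1/2}$ is Hilbertian and each $Q_c$ is weakly compact. So (2.1) has the form
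$$|\varphi(x)|\le\delta\|x\|+\|Sx\|\qquad(x\in X,\ \varphi\in E)\tag{2.3}$$
for a weakly compact operator $S:X\to Z$. The Hahn–Banach theorem gives $E\subset\delta B_{X^*}+S^*(B_{Z^*})$, and $S^*$ is weakly compact. Hence $\omega(E)\le\delta$. Proposition 1.1 completes the proof. ∎

Theorem 2.2 also applies to many subspaces that are not tight.

**Corollary 2.5.** *Let $X\subset A$ be a closed subspace and let $B$ dominate $A$. Let $(P_N)$ be a bounded sequence of operators on $X$, each a finite sum of operators that factor through spaces with the Pełczyński property. Suppose $\|Q_c(I-P_N)\|\to0$ for all $c$ in a dense subset of $B$. Then $X$ has the Pełczyński property.*

*Proof.* Let $C=\sup\|I-P_N\|$. Since $c\mapsto Q_c$ is norm continuous, the convergence holds for all $c\in B$. Let $T:X\to Y$ be unconditionally converging and put $E=T^*(B_{Y^*})$. Then $\eta(E)=0$, and every $TP_N$ is weakly compact.

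Given $\delta>0$, take $\rho,F,M$ from Theorem 2.2. Choose $N$ with $M\sum_{c\in F}\|Q_c(I-P_N)\|\le\delta$. Applying (2.1) to $y=(I-P_N)x$ gives
$$\|Tx\|\le(C+1)\delta\|x\|+\|TP_Nx\|+\rho(y^*y+yy^*)^{1/2}.$$
This is of the form (2.3), so $\omega(E)\le(C+1)\delta$. As $\delta$ is arbitrary, $T^*$ and hence $T$ are weakly compact. ∎

## 3. One-Sided Tightness

We now assume weak compactness of the Hankel operators on one side only.

**Theorem 3.1.** *Let $X$ be a left tight or right tight subspace of a C\*-algebra. Then $\operatorname{wk}(E)=\tilde\eta(E)$ for every bounded $E\subset X^*$. In particular, $X^*$ has property (V\*) and is weakly sequentially complete.*

Passing to the opposite algebra if necessary, we assume that $X$ is left tight. Left cut-offs make the ranges of successive humps almost orthogonal, but this yields only an $\ell^2$ estimate. To obtain a w.u.C. series we will cut all the humps out of a single element $G\in X^{**}$. Tightness enters through the following lemma.

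**Lemma 3.2.** *Let $G\in B_{X^{**}}$, $c\in A$, $\xi,\zeta\in\mathcal H$ and $\tau>0$. There is $u\in B_X$ such that*
$$\|(G-u)\xi\|<\tau,\qquad\|(G-u)^*\zeta\|<\tau,\qquad\operatorname{dist}(c(G-u),X^{**})<\tau.$$

*Proof.* Under the identification $(A/X)^{**}=A^{**}/X^{**}$ we have $L_c^{**}z=cz+X^{**}$. This lies in $A/X$ because $L_c$ is weakly compact. Thus $z\mapsto(z\xi,z^*\zeta,L_c^{**}z)$ is a real-linear, weak-star to weak continuous map from $X^{**}$ to $\mathcal H\oplus\mathcal H\oplus A/X$. By Goldstine's theorem the image of $G$ is in the weak closure of the image of $B_X$. By convexity it is in the norm closure. ∎

*Proof of Theorem 3.1.* We may assume $E\subset B_{X^*}$. Let $\Phi$ be in the weak-star closure of $E$ in $X^{***}$, with $\operatorname{dist}(\Phi,X^*)>\delta>0$. By Proposition 1.1 it suffices to prove $\tilde\eta(E)\ge\delta$.

Take a net $\varphi_\alpha$ in $E$ converging weak-star to $\Phi$, and let $\xi_\alpha,\zeta_\alpha$ represent $\varphi_\alpha$. After passing to a subnet, the functionals $a\mapsto\langle a\zeta_\alpha,\zeta_\alpha\rangle$ converge weak-star in $A^*$ to a positive functional $\nu$. Write $\nu(a)=\langle a\zeta,\zeta\rangle$ with $\zeta\in\mathcal H$.

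Fix $0<\varepsilon<1$. For $i\ge0$ put $\varepsilon_i=2^{-i}\varepsilon$ and $\tau_i=\varepsilon_{i+1}^2/2$. Note that $\sum_{l>m}\varepsilon_l=\varepsilon_m$.

**Claim 1.** *There is $G\in B_{X^{**}}$ with $\Phi(G)>\delta$ and $\|G^*\zeta\|<\tau_0$.*

Otherwise, homogeneity gives $|\Phi(z)|\le\delta\|z\|+(2\delta/\tau_0)\|z^*\zeta\|$ on $X^{**}$. By the Hahn–Banach theorem, $\Phi=\Phi_1+\Phi_2$ with $\|\Phi_1\|\le\delta$ and $|\Phi_2(z)|\le(2\delta/\tau_0)\|z^*\zeta\|$. Then $\Phi_2(z)=\langle z\xi',\zeta\rangle$ for some $\xi'\in\mathcal H$, so $\Phi_2\in X^*$. This contradicts the choice of $\delta$ and proves the claim.

We next construct $u_0=0,u_1,u_2,\dots$ in $B_X$. Put $x_i=u_i-u_{i-1}$, and use the notation of Lemma 2.4 with $h_i=x_ix_i^*$. For $i\ge1$ we require
$$\|(G-u_i)^*\zeta\|<\tau_i,\qquad\operatorname{dist}(c_{i-1}(G-u_i),X^{**})<\varepsilon_i.\tag{3.1}$$
Lemma 3.2 permits this, since $c_{i-1}$ depends only on $u_0,\dots,u_{i-1}$. It follows that $\|x_i^*\zeta\|<\varepsilon_i^2$. Hence, at every stage,
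$$\nu(H_n)<\varepsilon^2,\qquad\nu(u_nu_n^*)<\varepsilon^2.\tag{3.2}$$

Fix in advance integers $0=m_1<m_2<\cdots$ with $N_j=m_{j+1}-m_j\ge\varepsilon_j^{-2}$, and set
$$v_j=u_{m_j},\qquad b_j=\frac1{N_j}\sum_{m_j<i\le m_{j+1}}c_{i-1}.$$
Then $c_{m_j}\ge b_j\ge c_{m_{j+1}}\ge b_{j+1}$.

We interrupt the construction just before choosing $v_{j+1}$. At that point $b_j$ and $v_j$ are known, and $(1-b_j)^2\le H_{m_{j+1}-1}$. By (3.2) and Claim 1, some term $(\varphi_j,\xi_j,\zeta_j)$ of the net satisfies
$$\operatorname{Re}\langle G\xi_j,\zeta_j\rangle>\delta,\qquad\|(1-b_j)\zeta_j\|<\varepsilon,\qquad\|v_j^*\zeta_j\|<\varepsilon.\tag{3.3}$$
We then use Lemma 3.2 to choose $v_{j+1}=u_{m_{j+1}}$ satisfying (3.1) and also
$$\|(G-v_{j+1})\xi_j\|<\varepsilon.\tag{3.4}$$
This completes the construction. Define
$$z_j=(b_j-b_{j+1})(G-v_j)\in A^{**}.$$

**Claim 2.** $\operatorname{dist}(z_j,X^{**})\le6\varepsilon_{j-1}$.

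For $i>m_j$ we have
$$c_{i-1}(G-v_j)=c_{i-1}(G-u_i)+\Delta_ix_i+\Big(c_ix_i+c_{i-1}\sum_{m_j<l<i}x_l\Big).$$
By (3.1), the first term on the right is within $\varepsilon_{m_j}$ of $X^{**}$. By Lemma 2.4, the term in parentheses has norm at most $\varepsilon_{m_j}$.

Let $k\ge j$ and average over $m_k<i\le m_{k+1}$. Since $\|x_i\|\le2$, Lemma 2.3(a) gives
$$\Big\|\frac1{N_k}\sum_i\Delta_ix_i\Big\|\le\frac2{\sqrt{N_k}}\le2\varepsilon_k.$$
As $m_j\ge j-1$, we obtain
$$\operatorname{dist}(b_k(G-v_j),X^{**})\le2\varepsilon_{m_j}+2\varepsilon_k\le3\varepsilon_{j-1}.$$
The cases $k=j$ and $k=j+1$ give the claim.

**Claim 3.** *If $|\lambda_j|\le1$, then $\|\sum_{j\le n}\lambda_jz_j\|\le1+\varepsilon$.*

For $w\in A^{**}$ and $k\le n$, Lemma 2.3(a) gives
$$\Big\|\sum_{j=k}^n\lambda_j(b_j-b_{j+1})w\Big\|\le\|w^*b_kw\|^{1/2}.\tag{3.5}$$
Let $k(l)$ be the least $j$ with $m_j\ge l$. Since $v_j=\sum_{l\le m_j}x_l$,
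$$\sum_{j\le n}\lambda_jz_j=\sum_{j\le n}\lambda_j(b_j-b_{j+1})G-\sum_{l=1}^{m_n}\ \sum_{j=k(l)}^n\lambda_j(b_j-b_{j+1})x_l.$$
By (3.5), the first sum has norm at most $1$. Since $b_{k(l)}\le c_l$, the $l$-th term of the second has norm at most $\|c_l^{1/2}x_l\|\le\varepsilon_l$. This proves the claim.

**Claim 4.** $\operatorname{Re}\langle z_j\xi_j,\zeta_j\rangle>\delta-5\varepsilon$.

Write
$$z_j=G-v_j-(1-b_j)(G-v_j)-b_{j+1}(G-v_{j+1})-b_{j+1}(v_{j+1}-v_j)$$
and apply the functional $\langle\,\cdot\,\xi_j,\zeta_j\rangle$. By (3.3), the first term has real part greater than $\delta$, and the next two have modulus at most $\varepsilon$ and $2\varepsilon$. By (3.4), the fourth has modulus at most $\varepsilon$. Finally, $b_{j+1}\le c_{m_{j+1}}$ implies
$$\|b_{j+1}(v_{j+1}-v_j)\|\le\sum_{m_j<l\le m_{j+1}}\|c_{m_{j+1}}^{1/2}x_l\|\le\varepsilon.$$
The claim follows.

By Claim 2, choose $z_j'\in X^{**}$ with $\|z_j'-z_j\|\le7\varepsilon_{j-1}$. Claim 3 shows that $\sum z_j'/(1+15\varepsilon)$ is normalized. Claim 4 shows that $|z_j'(\varphi_j)|>\delta-12\varepsilon$. Letting $\varepsilon\to0$ gives $\tilde\eta(E)\ge\delta$. ∎

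Here are two classes of left tight spaces to which the theorem applies.

The noncommutative disk algebra [17] is the closed unital algebra $X$ generated by the Cuntz isometries $s_1,\dots,s_d\in\mathcal O_d$. We have $s_jX\subset X$ and $s_j^*X\subset X+\mathbb Cs_j^*$. Since the symbols with $L_a$ weakly compact form a closed algebra, $X$ is left tight.

Next, let $\Gamma$ be a discrete group, and let $S\subset\Gamma$ be such that $gS\setminus S$ is finite for all $g\in\Gamma$. An example is the set of reduced words in a free group with a prescribed last letter. The closed span of $\{\lambda_s:s\in S\}$ is left tight in $C_r^*(\Gamma)$, because each $L_{\lambda_g}$ has finite rank.

## 4. The Limits of Tightness

We now show that the conclusion of Theorem 3.1 cannot be strengthened to that of Theorem 2.1, and that the hypothesis of Theorem 2.1 is not stable.

**Theorem 4.1.**

(a) *There is a subspace of a separable C\*-algebra for which every $L_a$ is compact, but which fails the Pełczyński property.*

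(b) *For each $n$ there are a left tight subspace $X$ of a C\*-algebra and a set $E\subset X^*$ with $\omega(E)=1$ and $\operatorname{wk}(E)\le1/n$.*

**Theorem 4.2.** *For each $0<\theta\le1$ there are a compact metric space $K$ and a subspace $X\subset C(K)$ without the Pełczyński property such that, for every $g\in C(K)$, the distance from $L_g$ to the compact operators is at most $8\theta\|g\|$.*

The examples for Theorems 4.1(a) and 4.2 are modelled on the failure of the three-space property for (V) [6], and especially on the twisted sum of $C[0,1]$ and $c_0$ in [5]. The example for Theorem 4.1(b) is a renorming of the kind used in [3].

For $t\ge1$ let
$$\Lambda_t=\{k2^{-t}:k\text{ odd},\ 0<k<2^t\}.$$
These finite sets are pairwise disjoint.

**Lemma 4.3.** *Let $t_k\to\infty$, and let $U_k\subset(0,1)$ be open sets with $\Lambda_{t_k}\subset\overline{U_k}$. Then some point belongs to infinitely many $U_k$.*

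*Proof.* Each $\bigcup_{k\ge n}U_k$ is open and dense, so Baire's theorem applies. ∎

*Proof of Theorem 4.1.* Let $\mathcal K$ denote the compact operators on $\ell^2$, with matrix units $e_{st}$. For a compact space $K$, we regard $C(K,\ell^2)$ as the first column of $C(K,\mathcal K)$, and let $A$ be the unitization of $C(K,\mathcal K)$. The elements $ge_{st}$ with $g\in C(K)$, together with $1$, span a dense subspace of $A$. The element $ge_{st}$ sends a column $f=(f_1,f_2,\dots)$ to the column whose only nonzero entry is $gf_t$, in position $s$.

(a) Take $K=[0,1]$ and
$$X=\{f\in C([0,1],\ell^2):f_t\text{ is constant on }\Lambda_t\text{ for every }t\}.$$
The operator $L_{ge_{st}}$ vanishes on the finite-codimensional subspace where $f_t|_{\Lambda_s}=0$. Hence every $L_a$ is compact.

Define $q:X\to c_0$ by $qf=(f_t(2^{-t}))_t$. This sequence tends to zero because $f$ has compact range in $\ell^2$. Given $n$, choose disjointly supported functions $0\le f_t\le1$, for $t\le n$, with $f_t=1$ on $\Lambda_t$. They define a unit vector of $X$ whose image is $e_1+\dots+e_n$. So $q$ is not weakly compact.

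Let $\sum f^k$ be a w.u.C. series in $X$, and suppose $\|qf^k\|$ does not tend to zero. After passing to a subsequence, there are $\delta>0$ and indices $t_k$ with $|f^k_{t_k}|>\delta$ on $\Lambda_{t_k}$. Since $f^k\to0$ weakly, $t_k\to\infty$. Lemma 4.3 gives a point $r$ with $\|f^k(r)\|>\delta$ for infinitely many $k$. This is impossible, because $\sum f^k(r)$ is a w.u.C. series in $\ell^2$ and so converges.

Thus $E=q^*(B_{\ell^1})$ has $\eta(E)=0$ but is not relatively weakly compact.

(b) Let $K\subset\{0,1\}^{\mathbb N}$ be the compact space of sets with at most $n^2$ elements. Embed $c_0$ in $C(K,\ell^2)$ by sending $x$ to the function $I\mapsto x1_I$, and call the image $X$. Its norm is
$$\|x\|=\sup_{|I|\le n^2}\|x1_I\|_2.$$
Each $L_{ge_{st}}$ has rank at most one, so $X$ is left tight.

Let $E=\{e_k^*\}$ be the set of coordinate functionals, which have norm one. A weakly compact set $W\subset X^*\cong\ell^1$ is norm compact. Hence $\sup_{\psi\in W}|\psi(e_k)|\to0$, and so $\omega(E)=1$. On the other hand, each $z\in B_{X^{**}}$ satisfies $\sum_{k\in I}|z(e_k^*)|^2\le1$ whenever $|I|\le n^2$. Therefore $\limsup_k|z(e_k^*)|\le1/n$, and $\operatorname{wk}(E)\le1/n$. ∎

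*Proof of Theorem 4.2.* Let $D$ be the uniform closure of the right-continuous dyadic step functions on $[0,1)$. For $s\in\Lambda=\bigcup\Lambda_t$ put $J_sf=f(s)-f(s-)$. Then $J$ maps $D$ into $c_0(\Lambda)$.

Every finitely supported $d\in c_0(\Lambda)$ equals $Jf$ for a sum $f$ of disjointly supported sawtooth functions with $\|f\|=\|d\|$. By summing a series, every $d\in c_0(\Lambda)$ equals $Jf$ for some $f\in D$ with $\|f\|\le2\|d\|$.

Write $D\oplus_\infty c=C(K)$, where $c$ is the algebra of convergent sequences, and set
$$X=\{(f,a):J_sf=\theta a_t\text{ for all }t\ge1,\ s\in\Lambda_t\}.$$
The operator $q(f,a)=a$ takes $X$ into $c_0$. The image of the unit ball contains every $e_1+\dots+e_n$, so $q$ is not weakly compact.

Suppose $\sum(f^k,a^k)$ is w.u.C. and $\|a^k\|$ does not tend to zero. As before, we may assume $|a^k_{t_k}|>\delta>0$ with $t_k\to\infty$. Each point of $\Lambda_{t_k}$ is then an endpoint of an open interval on which $|f^k|>\theta\delta/2$. Lemma 4.3 contradicts the pointwise convergence $f^k\to0$. Hence $X$ fails the Pełczyński property.

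By density, it suffices to estimate $L_g$ for $g=(g_1,g_2)$, where $g_1$ is a step function with jumps in $\Lambda_1\cup\dots\cup\Lambda_n$. Define a finite rank contraction on $X$ by
$$P(f,a)=(\ell f,\,a1_{\{1,\dots,n\}}).$$
Here $\ell f$ is affine on each dyadic interval of length $2^{-n}$ and has the same one-sided limits as $f$ at the endpoints.

Let $(f,a)\in(I-P)X$. Then $f(s)=f(s-)=0$ at every jump of $g_1$. Hence $J_s(g_1f)=\theta g_1(s)a_t$ for all $t$ and all $s\in\Lambda_t$. Choose $e\in D$ with
$$J_se=\theta\,(g_2(t)-g_1(s))\,a_t\quad(s\in\Lambda_t),\qquad\|e\|\le4\theta\|g\|\|a\|.$$
Then $(g_1f+e,g_2a)\in X$. It follows that $\|L_g-L_gP\|\le8\theta\|g\|$. ∎

## 5. A Note on Analytic and Smooth Elements

We end with two applications of Corollary 2.5. For translation actions on $C(\mathbb T^d)$ they reduce to theorems of Bourgain [4]. They also cover the corresponding spaces on noncommutative tori, and spaces of functions with values in an arbitrary C\*-algebra. Group actions are assumed to be strongly continuous and by automorphisms.

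**Theorem 5.1.** *Let $\alpha$ be an action of $\mathbb T^d$ on a C\*-algebra $A$, and let $A_n=\{x:\alpha_z(x)=z^nx\text{ for all }z\}$. Then the closed span of the spaces $A_n$ with $n_1,\dots,n_d\ge0$ has the Pełczyński property.*

*Proof.* For $S\subset\{1,\dots,d\}$, let $X_S$ be the closed span of the $A_n$ with $n_i\ge0$ for all $i\in S$. We show by induction on $|S|$ that $X_S$ has the Pełczyński property. For $X_\emptyset=A$ this is Theorem 2.1.

Let $V_i$ be the $N$-th de la Vallée Poussin mean in the $i$-th variable. It has norm at most $3$ and multiplies $A_n$ by $v(n_i)$, where $v$ is finitely supported and equals $1$ on $[-N,N]$. Define $P_N$ on $X_S$ by
$$I-P_N=\prod_{i\in S}(I-V_i).$$
These operators are uniformly bounded. The range of $I-P_N$ lies in the closed span of the $A_n$ with $n_i>N$ for all $i\in S$. If $c$ belongs to the dense linear span of the $A_n$, it follows that $Q_c(I-P_N)=0$ for large $N$.

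For $i\in S$, the multiplier $v(n_i)1_{\{n_i\ge0\}}$ is convolution with a trigonometric polynomial. It therefore defines a bounded operator $X_{S\setminus\{i\}}\to X_S$, which agrees with $V_i$ on $X_S$. Thus $V_i|_{X_S}$ factors through $X_{S\setminus\{i\}}$. Since $P_N$ is a signed sum of nonempty products of the $V_i$, Corollary 2.5 applies. ∎

Now let $\alpha$ be an action of $\mathbb R^d$ on a C\*-algebra $B$, with generators $\partial_1,\dots,\partial_d$. Let $C^k(B)$ consist of the elements whose orbit is $k$ times continuously differentiable, with norm $\|x\|_k=\max_{|\beta|\le k}\|\partial^\beta x\|$.

**Theorem 5.2.** *For every $k\ge1$, the space $C^k(B)$ has the Pełczyński property.*

*Proof.* The map $j(x)=(\partial^\beta x)_{|\beta|\le k}$ is an isometry onto a subspace $X$ of a finite direct sum $A=B\oplus\dots\oplus B$. The diagonal copy of $B$ dominates $A$, with $\Theta$ given by summing the coordinates. For $c$ in the dense subalgebra $C^k(B)$, the Leibniz rule gives
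$$\|Q_cj(x)\|\le\|c\,j(x)\,c-j(cxc)\|\le C(c)\|x\|_{k-1}.$$

Let $\psi$ be a smooth probability density supported in the unit ball of $\mathbb R^d$, and put
$$P_Nx=\int\psi(t)\,\alpha_{t/N}(x)\,dt.$$
Then $P_N$ is a contraction on $C^k(B)$. It is also bounded from $B$ to $C^k(B)$, so it factors through $B$, which has the Pełczyński property. Finally,
$$\|x-P_Nx\|_{k-1}\le dN^{-1}\|x\|_k.$$
Hence $\|Q_c(I-P_N)\|\to0$, and Corollary 2.5 applies. ∎
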